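\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\title{A stronger finite-sample constraint on astrophysical neutrino sources from the Glashow resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We sharpen the constraint that IceCube's Glashow resonance candidate places on the $\overline{\nu}_e$ fraction of astrophysical neutrinos. The $\mu$-damped p$\gamma$ source has been disfavored at about $2\sigma$ with flux uncertainties included, and at $2.3\sigma$ for a fixed reference flux. We derive a closed-form $p$-value that is valid for a single event, includes the flux uncertainty, and allows any spectral shape above 4~PeV that stays below the measured power law. With published IceCube results as input, it excludes the $\mu$-damped p$\gamma$ source at $2.7\sigma$. An analytic model of the early muons seen in the event raises this to $2.8\sigma$ ($p=2.5\times10^{-3}$). We also find $f^\oplus_{\overline{\nu}_e}>0.043$ at 95\% confidence level. For sources producing only $\pi^+$, this limits the magnetic field to about $3.3~{\rm kG}\times\eta/(1+z)$, with $\eta$ the boost and $z$ the redshift, independently of the mixing parameters and of the shape of the pion spectrum. The pp and undamped p$\gamma$ sources both remain allowed.
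\end{abstract}

\section{Introduction}

More than a decade after IceCube discovered high-energy astrophysical neutrinos~\cite{IC13}, it is still unknown whether most of them are made in pp or in p$\gamma$ collisions. The two mechanisms give almost the same flavor ratio, but they differ in the fraction
$f^\oplus_{\overline{\nu}_e}=\phi_{\overline{\nu}_e}/(\phi_{\overline{\nu}_e}+\phi_{\nu_e})$
at Earth. It is about $0.5$ for an ideal pp source and $0.23$ for an ideal p$\gamma$ source, whose neutrinos all descend from $\pi^+$. It vanishes if the muons in the latter source lose their energy before decaying~\cite{Kashti,Biehl}. The Glashow resonance (GR), $\overline{\nu}_e e^-\to W^-$ at $E_{\rm GR}=6.32$~PeV~\cite{Glashow}, measures this fraction~\cite{Anchordoqui}.

One GR candidate is known~\cite{ICGR,Spiering}. It has a visible energy of $6.05\pm0.72$~PeV and was found in 4.6 years of PeV energy partially contained events (PEPEs). Three analyses of it are closest to ours. The IceCube Collaboration rejected an origin in deep inelastic scattering (DIS) with $P=0.01$, or $2.3\sigma$, for a fixed reference flux, and repeated the test for other single power laws~\cite{ICGR}. Huang, Lindner and Volmer included the flux uncertainty, for a power law with or without an exponential cutoff, and excluded $f^\oplus_{\overline{\nu}_e}=0$ at about $2\sigma$~\cite{HLV}. Liu, Song and Vincent obtained 90\% intervals for two fixed spectra, assuming that hadronic GR showers can be told from charged-current (CC) showers event by event~\cite{LSV}. Later work has examined the prospects of air-shower telescopes~\cite{Huang,DingLiu}.

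These results can be improved in three ways. First, the asymptotic distribution of a likelihood ratio is not guaranteed for one event, whereas a simulated tail probability applies only to the flux that was simulated. Second, the spectrum is now much better measured~\cite{IC25}. Third, the candidate shows early light from muons. The collaboration pointed out that this discriminates against $\nu_e$ CC showers, but left it out of the test because new simulations would have been needed~\cite{ICGR}.

In this work we prove an inequality that carries the simulated tail probability over to every flux below a given envelope. It also accommodates the uncertainty of the envelope, the early muons and a nonzero $\overline{\nu}_e$ fraction. We borrow two ideas from statistics: the weighting of $p$-values~\cite{GRW}, and the division of a $p$-value by an independent variable whose mean is at most one~\cite{IWR}. The resulting $p$-value for the $\mu$-damped p$\gamma$ source is four times smaller than $P$, even though the flux is no longer held fixed. We then extend the exclusion to sources with finite damping. No simulation is performed, and all our numbers follow from published inputs and the formulas below. Significances and limits are one-sided.

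\section{A quantitative treatment of early muons}\label{sec:mu}

A hadronic $W$ decay puts all its energy into hadrons, while a $\nu_e$ CC interaction puts in only the inelasticity fraction $y$. The energy $\epsilon$ of the leading muon therefore tends to be lower in the second case. For the candidate, IceCube finds $\hat\epsilon=26.4^{+28.6}_{-12.4}$~GeV. Its simulated 6.3~PeV hadronic showers have quartiles $(20,37,72)$~GeV~\cite{ICGR}. In this section we turn these numbers into a likelihood ratio. This requires a shower model, so our final results will be given both with and without it.

For a hadronic shower we write the cumulative distribution of $\epsilon$ as $e^{-N(\epsilon)}$, with
\begin{equation}
N(\epsilon)=\left(\frac{26.5~{\rm GeV}}{\epsilon}\right)^{1.23}.
\end{equation}
This has quartiles $(20,36,73)$~GeV. We regard a shower as a superposition of independent subshowers. If its muon yield is $w$ times that of a hadronic shower of the same visible energy, the cumulative distribution becomes $e^{-wN(\epsilon)}$. Equivalently, $N(\epsilon)$ is exponentially distributed with mean $1/w$.

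The measured quantity is $m\equiv N(\hat\epsilon)$, and the candidate has $m=1.00$. We describe the resolution by $m=kN(\epsilon)/G$, where $G$ is an independent gamma variable of shape $k$ and unit scale. The likelihood for $\epsilon$ is then proportional to $N^k e^{-kN/m}$. For $k=3/2$ it peaks at $26.4$~GeV and drops by $e^{-1/2}$ at $14.7$ and $57$~GeV, close to the published range of $14$ to $55$~GeV. Averaging $e^{-wmG/k}$ over $G$ shows that the value $m$ is exceeded with probability $(1+wm/k)^{-k}$. The density of $m$ is therefore
\begin{equation}\label{eq:q}
q(m|w)=w\left(1+\frac{wm}{k}\right)^{-k-1}.
\end{equation}

The backgrounds identified in ref.~\cite{ICGR} are $\nu_e$ CC events and neutral-current (NC) events of all flavors. For the former we use ${\rm d}\sigma/{\rm d}y\propto1/(y+c)$ with $c=0.036$, which gives $\langle y\rangle=0.26$. This is the fit of ref.~\cite{CTW} for $y>10^{-3}$, extended from 10~PeV down to 6.3~PeV. For the yield we take
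\begin{equation}
w=\left(\frac{y+c}{1+c}\right)^{\beta},\qquad \beta=0.9\,.
\end{equation}
The exponent is typical of hadronic cascades~\cite{Matthews}. The offset counts $3.5\%$ of the electromagnetic energy as hadronic, as an allowance for photonuclear muon production. With these choices $\ln w$ is uniform on $[-L,0]$, where $L=\beta\ln(1+1/c)=3.02$.

NC showers have $w=1$. For a flux $\propto E^{-\gamma}$ and a cross section $\propto E^{n}$, their rate relative to $\nu_e$ CC events at equal shower energy is
$3(\sigma_{\rm NC}/\sigma_{\rm CC})\langle y^{\gamma-1-n}\rangle$.
We use the reference index $\gamma=2.49$, the values $n\simeq0.42$ and $\sigma_{\rm NC}/\sigma_{\rm CC}\simeq0.38$ from ref.~\cite{CTW}, and the same $y$ distribution. The exponent exceeds one, so the ratio is at most $3\times0.38\times0.26=0.30$. We accordingly set the hadronic share of the background to $h=0.23$. Integrating eq.~(\ref{eq:q}) over $w$ gives the background density
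\begin{equation}\label{eq:q0}
q_0(m)=h\,q(m|1)+\frac{1-h}{mL}\left[\left(1+\frac{me^{-L}}{k}\right)^{-k}-\left(1+\frac{m}{k}\right)^{-k}\right].
\end{equation}
The likelihood ratio and its value for the candidate are
\begin{equation}\label{eq:R}
R(m)\equiv\frac{q(m|1)}{q_0(m)}\,,\qquad
R(1)=\frac{1}{0.23+0.77\times0.579}=1.48\,.
\end{equation}
Two points deserve comment.
\begin{itemize}[noitemsep,topsep=2pt,leftmargin=5.5mm]
\item The leading muon is far from a perfect tag. The observed value is only $1/0.579=1.7$ times more likely for a hadronic shower than for a $\nu_e$ CC shower.
\item The gain survives unfavorable choices of the parameters, although it becomes small. Taking $k=1$, $\beta=0.8$, $c=0.11$ and $h=0.5$ together changes $0.579$ to $0.79$ and gives $R(1)=1.12$.
\end{itemize}

\section{Analysis framework}\label{sec:frame}

We use two results of ref.~\cite{ICGR}. Both refer to PEPEs above $E_0=4$~PeV and to the per-flavor flux
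\begin{equation}
\Phi_{\rm ref}(E)=2.33\left(\frac{E}{100~{\rm TeV}}\right)^{-2.49},
\end{equation}
in units of $10^{-18}~{\rm GeV^{-1}cm^{-2}s^{-1}sr^{-1}}$. We leave out atmospheric backgrounds, as was done there. We also neglect migration from neutrino energies below $E_0$ and, for now, the few-percent difference between the $\nu$ and $\overline{\nu}$ DIS cross sections.

The first result is that $1.55$ hadronic GR showers are expected for $f^\oplus_{\overline{\nu}_e}=0.5$. In a leptonic $W$ decay the charged lepton exceeds $E_0$ with probability $(1-E_0/E_{\rm GR})^3=0.05$, so these channels add less than $3\%$. A $\overline{\nu}_e$ flux equal to $\Phi_{\rm ref}$ thus gives at most
\begin{equation}
S=3.2
\end{equation}
GR events. Doppler broadening is included in this number, and initial state radiation would lower it~\cite{HLV}.

The second result is that a likelihood-ratio test on the visible energy rejects the DIS-only hypothesis at $2.3\sigma$, that is, with $P=0.0107$. It includes the uncertainties of the ice model and the energy scale. Let $x$ denote the energy information of an event, and $\lambda(x)$ the test statistic of a sample consisting of that event alone. Let $\Lambda(A)$ be the mean number of DIS events with $x\in A$ for the reference flux. We define the rank of an event by
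\begin{equation}
u(x)=\Lambda\{x':\lambda(x')\ge\lambda(x)\}\,.
\end{equation}
The set $\{u\le t\}$ is a union of nested sets $\{\lambda\ge\lambda(x)\}$, each of measure at most $t$. Hence
\begin{equation}\label{eq:rank}
\Lambda\{x:u(x)\le t\}\le t\,.
\end{equation}

The rank of the candidate can be bounded without knowing the detector response. We read $P$ in the standard way, as the probability that a DIS-only sample gives a statistic at least as large as the observed one. A Poisson likelihood ratio has the form $e^{-\mu_{\rm GR}}\prod_i[1+s(x_i)/b(x_i)]$, where $s$ and $b$ are the signal and background densities and $\mu_{\rm GR}$ is the mean signal count. Adding an event cannot lower it, whether or not it is maximized over a nonnegative signal strength. So every sample that contains an event with $\lambda(x)\ge\lambda(x_{\rm obs})$ contributes to $P$. Such samples have probability $1-e^{-u(x_{\rm obs})}$, and therefore
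\begin{equation}\label{eq:u}
u(x_{\rm obs})\le-\ln(1-P)<0.011\,.
\end{equation}

We now state the hypothesis to be tested. Let $\Phi(E)=\Phi_0(E/100~{\rm TeV})^{-\gamma}$ be the per-flavor power law that the diffuse-flux fits estimate. Its parameters are unknown, except that we assume $\gamma\ge2.49$. The hypothesis $H(f)$ is that the isotropic fluxes satisfy
\begin{equation}\label{eq:H}
\phi_{\nu_\ell}+\phi_{\overline{\nu}_\ell}\le\Phi\quad(\ell=e,\mu,\tau),
\qquad \phi_{\overline{\nu}_e}\le f\,\Phi\,,\qquad\text{for all }E\ge E_0\,.
\end{equation}
Cutoffs, breaks, dips and energy-dependent compositions are all allowed below this envelope. Given the first condition, the second holds whenever $f^\oplus_{\overline{\nu}_e}\le f$.

Define $\kappa=\Phi(E_0)/\Phi_{\rm ref}(E_0)$, so that $\Phi\le\kappa\Phi_{\rm ref}$ above $E_0$. The event rate in each channel is an integral of the flux against a nonnegative response. Under $H(f)$ the mean event numbers thus obey
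\begin{equation}\label{eq:dom}
{\rm d}\mu_{\rm DIS}\le\kappa\,\Lambda({\rm d}x)\,q_0(m)\,{\rm d}m\,,\qquad
\mu_{\rm GR}\le\kappa Sf\,.
\end{equation}
The shower model enters only through the factor $q_0(m)$, which we take to be independent of $x$. If the muons are ignored, this factor is absent and $R=1$ below.

Our central statement is the following. Let $K>0$ be an estimate of $\kappa$ that is independent of the PEPE sample and satisfies $\langle\kappa/K\rangle\le1$, where the average is over repetitions of the flux measurement. For a sample of events $(x_i,m_i)$ define
\begin{equation}\label{eq:p}
p(f)=K\left[\min_i\frac{u(x_i)}{R(m_i)}+Sf\right],
\end{equation}
with $p(f)=1$ for an empty sample. Then, for every flux in $H(f)$ and every $0<\alpha<1$,
\begin{equation}\label{eq:valid}
{\rm Prob}\,[\,p(f)\le\alpha\,]\le\alpha\,.
\end{equation}
In other words, $p(f)$ is a valid frequentist $p$-value at any sample size.

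To prove this, fix $K$ and put $t=\alpha/K-Sf$. If $t<0$, then $p(f)\le\alpha$ is impossible. Otherwise it requires at least one event with $u(x)\le tR(m)$. By eqs.~(\ref{eq:dom}), (\ref{eq:rank}) and (\ref{eq:R}), the mean number of such DIS events is at most
\begin{equation}
\kappa\int{\rm d}m\,q_0(m)\,\Lambda\{u\le tR(m)\}
\le\kappa t\int{\rm d}m\,q(m|1)=\kappa t\,.
\end{equation}
The mean number of such GR events is at most $\kappa Sf$. The probability of at least one event cannot exceed the mean number of events, so
\begin{equation}
{\rm Prob}\,[\,p(f)\le\alpha\mid K\,]\le\kappa(t+Sf)=\alpha\,\frac{\kappa}{K}\,.
\end{equation}
Averaging over $K$ gives eq.~(\ref{eq:valid}). The proof does not require $q_0$ to be normalized, so additional backgrounds can be included by enlarging it.

It remains to construct $K$. Let $\hat\kappa=(\hat\Phi_0/2.33)\,40^{2.49-\hat\gamma}$ be the best-fit value. We treat $\ln\hat\kappa$ as Gaussian, with standard deviation at most $\sigma$ and mean at least $\ln\kappa-\delta$. Then $\langle\kappa/\hat\kappa\rangle\le e^{\delta+\sigma^2/2}$, and we may take
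\begin{equation}\label{eq:K}
K=\hat\kappa\,e^{\delta+\sigma^2/2}\,.
\end{equation}
Whatever the correlation between $\hat\Phi_0$ and $\hat\gamma$, the error of $\ln\hat\Phi(E)$ is at most
\begin{equation}
\sigma(E)=\frac{\Delta\Phi_0}{\hat\Phi_0}+\Delta\gamma\,\ln\frac{E}{100~{\rm TeV}}\,.
\end{equation}
We set $\sigma=\sigma(E_0)$ and use the larger side of each asymmetric error.

The bias $\delta$ is needed because a fit with equal $\nu$ and $\overline{\nu}$ fluxes expects $N_{\rm GR}$ contained GR events. If the true $\overline{\nu}_e$ fraction is small, their absence pulls the fitted flux down. Removing the term $-N_{\rm GR}$ from the log-likelihood shifts the parameters, to first order, by the covariance matrix times the gradient of $N_{\rm GR}$. Since $N_{\rm GR}\propto\Phi(E_{\rm GR})$, the shift of $\ln\hat\kappa$ is at most
\begin{equation}
\delta=N_{\rm GR}\,\sigma(E_0)\,\sigma(E_{\rm GR})\,,\qquad
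N_{\rm GR}\simeq\frac{1.55}{2}\,\frac{T}{4.6~{\rm yr}}\,\frac{\hat\Phi(E_{\rm GR})}{\Phi_{\rm ref}(E_{\rm GR})}\,.
\end{equation}
Here $T$ is the live time of the contained sample, whose acceptance we take to be half that of PEPE~\cite{HLV,LSV}.

\section{Main results}

Table~\ref{tab:K} evaluates $K$ for three flux measurements. The combined fit (CF) and the medium energy starting events (MESE) of ref.~\cite{IC25} both prefer a broken power law, and we use its branch above the break near 30~TeV. We also list the high energy starting events (HESE)~\cite{HESE}, with the errors adopted in ref.~\cite{HLV}. These fits rest on contained or starting events and on northern tracks, so we treat each as independent of PEPE. They overlap with one another and are not combined.

\begin{table}[t]
\centering
\begin{tabular}{lccccccc}
\hline
Fit & $\hat\Phi_0$ & $\hat\gamma$ & $T$ [yr] & $\hat\kappa$ & $\sigma$ & $\delta$ & $K$\\
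\hline
CF   & $1.77\pm0.15$ & $2.74\pm0.07$ & 10.5 & 0.302 & 0.343 & 0.061 & 0.341\\
MESE & $2.28\pm0.22$ & $2.84\pm0.11$ & 11.4 & 0.269 & 0.502 & 0.122 & 0.345\\
HESE & $2.12\pm0.51$ & $2.87\pm0.20$ & 7.5  & 0.224 & 0.980 & 0.250 & 0.465\\
\hline
\end{tabular}
\caption{Per-flavor flux measurements and the factor $K$ of eq.~(\ref{eq:K}).}
\label{tab:K}
\end{table}

\begin{table}[t]
\centering
\begin{tabular}{lcccc}
\hline
 & \multicolumn{2}{c}{$p$-value of $f^\oplus_{\overline{\nu}_e}=0$} & \multicolumn{2}{c}{Lower limit on $f^\oplus_{\overline{\nu}_e}$}\\
Fit & Energy only & With early muons & 90\% & 95\%\\
\hline
CF   & $3.7\times10^{-3}$ ($2.7\sigma$) & $2.5\times10^{-3}$ ($2.8\sigma$) & 0.089 & 0.043\\
MESE & $3.8\times10^{-3}$ ($2.7\sigma$) & $2.6\times10^{-3}$ ($2.8\sigma$) & 0.088 & 0.042\\
HESE & $5.1\times10^{-3}$ ($2.6\sigma$) & $3.5\times10^{-3}$ ($2.7\sigma$) & 0.064 & 0.031\\
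\hline
\end{tabular}
\caption{Constraints from eq.~(\ref{eq:p}), with flux uncertainties included. The lower limits use the early muons, and drop by about $0.001$ without them.}
\label{tab:p}
\end{table}

Inserting eqs.~(\ref{eq:R}) and (\ref{eq:u}) into eq.~(\ref{eq:p}), we find for the CF flux
\begin{equation}\label{eq:main}
p(f)\lesssim 2.5\times10^{-3}+1.09\,f\,.
\end{equation}
The ideal $\mu$-damped p$\gamma$ source is thus excluded at $2.8\sigma$, and $f^\oplus_{\overline{\nu}_e}>0.043$ at 95\% confidence level. Table~\ref{tab:p} shows that the exclusion depends little on the flux measurement. With the same flux input as ref.~\cite{HLV} it is $2.7\sigma$. Without any shower model, the two recent fits give $2.7\sigma$.

For one event, a tail probability and a significance read from $-2\ln\mathcal{L}$ need not agree. Part of the gain over ref.~\cite{HLV} comes from using the former, which benefits from the candidate lying very near the peak. The more direct comparison is with $P=0.0107$. The measured flux reduces it by a factor of about $3$ after its uncertainty is paid for, and the muons reduce it by another $1.5$.

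The 90\% lower limits of ref.~\cite{LSV} correspond to $f^\oplus_{\overline{\nu}_e}\gtrsim0.06$ for $\gamma=2.37$ and $\gtrsim0.3$ for $\gamma=2.87$. Ours lies between them, but needs neither a fixed spectrum nor a perfect tag. It is also close to what counting can achieve. One event with no background and an exactly known CF flux would give $-\ln(0.95)/(3.2\times0.269)=0.060$ at 95\% confidence level, where $0.269=\hat\Phi/\Phi_{\rm ref}$ at $E_{\rm GR}$.

The sensitivity to our assumptions follows directly from eq.~(\ref{eq:p}). We quote it for the CF flux.
\begin{itemize}[noitemsep,topsep=2pt,leftmargin=5.5mm]
\item \emph{Envelope.} If the flux above $E_0$ may exceed $\Phi$ by a factor $\xi$, then $p$ is multiplied by $\xi$. The exclusion falls to $2\sigma$ only for $\xi\simeq9$. The condition $\gamma\ge2.49$ is supported at more than $3.5\sigma$ by CF and by MESE, and at $1.9\sigma$ by HESE. The harder spectrum fitted to northern tracks alone does not satisfy it, although such tracks are part of CF.
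\item \emph{Flavor.} A source damped at all energies gives the flavor ratio $0.24:0.37:0.39$ at Earth~\cite{DingLiu}. In the least favorable case the fitted flux follows $\nu_e$ alone. The NC term in eq.~(\ref{eq:q0}) then grows by $1/0.72$, and $p(0)=2.9\times10^{-3}$, still $2.8\sigma$.
\item \emph{Backgrounds.} As a stress test we make several changes at once. We take the unfavorable shower parameters of section~\ref{sec:mu}, where $h=0.5$ leaves room for $\nu_\mu$ and $\nu_\tau$ CC showers. We add $W$ production on nuclei~\cite{ZhouBeacom} at $10\%$ of the $\nu_e$ CC rate per flavor, and multiply all hadronic backgrounds by $0.39/0.24$. We raise the cross sections by $5\%$ for a flux without antineutrinos, and read $2.3\sigma$ as $2.25\sigma$. This gives $1/R=1.05\,(0.5\times0.79+1.63\times0.65)=1.53$ and $u\le0.0123$. Then $p(0)=6.4\times10^{-3}$, or $2.5\sigma$.
\item \emph{Choice of sample.} Like $P$, our $p$-values refer to the 4.6-year PEPE sample and to a test defined after the event was known. Judging the same event against a larger exposure would increase both in proportion.
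\end{itemize}

Real sources are never completely damped, and eq.~(\ref{eq:main}) also constrains finite damping. Let $E_c$ be the muon energy, referred to Earth, at which the synchrotron and decay times are equal. For a comoving field $B$, boost $\eta$ and redshift $z$,
\begin{equation}\label{eq:Ec}
E_c=5.9~{\rm PeV}\;\frac{1~{\rm kG}}{B}\,\frac{\eta}{1+z}\,.
\end{equation}
Consider any population of ideal p$\gamma$ sources whose critical energies are at most $E_c$. Suppose that muons are not reaccelerated, that the envelope holds down to $1.7$~PeV, and that $2.49\le\gamma\le3$. We show in appendix~\ref{app} that, for any pion spectrum compatible with the envelope and any mixing parameters,
\begin{equation}\label{eq:damp}
\phi_{\overline{\nu}_e}(E)\le0.54\left(\frac{E_c}{E}\right)^2\Phi(E)\,,\qquad E\ge E_0\,.
\end{equation}
Since the resonance is narrow, eq.~(\ref{eq:dom}) holds with $f=0.54\,(E_c/E_{\rm GR})^2$. Requiring $f>0.043$ gives
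\begin{equation}
E_c\gtrsim1.8~{\rm PeV}\,,\qquad B\lesssim3.3~{\rm kG}\;\frac{\eta}{1+z}\,.
\end{equation}
A population in which every source violates this bound is excluded at 95\% confidence level. The connection between the GR rate and strong fields is well known~\cite{Biehl,ICGR}, and eq.~(\ref{eq:damp}) attaches a confidence level to it. Searches for cooling features in the diffuse flux gave upper limits from 10~kG to 10~MG~\cite{BT}, which unlike ours do not rely on the absence of $\pi^-$.

\section{Outlook}

We have raised the exclusion of the ideal $\mu$-damped p$\gamma$ source, with flux uncertainties included, from about $2\sigma$ to $2.8\sigma$. The test is valid for a single event and needs only an upper envelope for the spectrum above 4~PeV. The result falls short of $3\sigma$. It also does not separate pp from undamped p$\gamma$ sources, since eq.~(\ref{eq:main}) gives only $0.25$ at $f=0.23$. A fully damped source remains allowed at 95\% confidence level if $\pi^-$, for instance from multi-pion production, supply more than about $4\%$ of the envelope flux in the electron flavor.

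The method extends to larger samples. Let $t_j$ be the $j$-th smallest value of $u/R$, with $j$ chosen in advance, and let $K_j=\hat\kappa\,e^{\delta+j\sigma^2/2}$. Then $[K_j(t_j+Sf)]^j/j!$ is a valid $p$-value. The proof is that of section~\ref{sec:frame}, because a Poisson variable of mean $\mu$ reaches $j$ with probability at most $\mu^j/j!$, and $\langle(\kappa/K_j)^j\rangle\le1$.

More may also be learned from the present event. We have used only the energy of its leading muon. A simulated likelihood ratio for the full early waveform could replace $R$ in eq.~(\ref{eq:p}), with no need to repeat the energy analysis.

\appendix
\section{Appendix: Details of the muon damping bound}\label{app}

We refer all energies to Earth and use standard decay kinematics~\cite{Lipari}. Let $Q(E)$ be an arbitrary spectrum of decaying $\pi^+$, after any cooling, and let $r=m_\mu^2/m_\pi^2=0.573$. The $\nu_\mu$ flux from pion decay is
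\begin{equation}\label{eq:box}
\phi_\pi(E)=\int_{E/(1-r)}^\infty{\rm d}E'\,\frac{Q(E')}{(1-r)E'}\,.
\end{equation}
It contributes $P_{\mu e}\phi_\pi$ to the $\nu_e$ flux at Earth, where $P_{\mu e}$ is the averaged oscillation probability. The envelope therefore requires $P_{\mu e}\phi_\pi\le\Phi$.

A pion of energy $E'$ gives a muon with energy uniform in $[rE',E']$. The flux of muons born above $E$ is thus
\begin{equation}
n_\mu(E)=\int_E^{E/r}{\rm d}E'\,\frac{Q(E')}{E'}\,\frac{E'-E}{1-r}+\int_{E/r}^\infty{\rm d}E'\,Q(E')\,.
\end{equation}
By eq.~(\ref{eq:box}), $Q(E')/E'$ is minus the derivative of $(1-r)\phi_\pi[(1-r)E']$ with respect to $E'$. Integration by parts gives
\begin{equation}
n_\mu(E)=\int_E^{E/r}{\rm d}E'\,\phi_\pi[(1-r)E']+(1-r)\int_{E/r}^\infty{\rm d}E'\,\phi_\pi[(1-r)E']\,.
\end{equation}
Both weights are positive, so the envelope can be inserted whatever the shape of $Q$. For $E\ge E_0$ it is needed only above $(1-r)E_0=1.7$~PeV. We obtain
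\begin{equation}\label{eq:n}
P_{\mu e}\,n_\mu(E)\le\frac{1-r^\gamma}{(1-r)^\gamma(\gamma-1)}\,E\,\Phi(E)\,.
\end{equation}

In the source frame, with Gaussian units and the speed of light set to one, the synchrotron time is $t_{\rm syn}=6\pi m_\mu^4/(\sigma_{\rm T}m_e^2EB^2)$ and the decay time is $t_{\rm dec}=\tau_\mu E/m_\mu$. Their ratio is $(E_c/E)^2$, which leads to eq.~(\ref{eq:Ec}). A muon born above $E$ crosses the interval ${\rm d}E$ at most once. It spends at most $t_{\rm syn}\,{\rm d}E/E$ there, since other losses only shorten the crossing. The spectrum $D$ of decaying muons therefore satisfies
\begin{equation}\label{eq:D}
D(E)\le n_\mu(E)\,\frac{E_c^2}{E^3}\,.
\end{equation}
This inequality can be summed over sources whose critical energies are at most $E_c$.

The only antineutrino in the $\pi^+$ decay chain is the $\overline{\nu}_\mu$ from the muon. For the two muon helicities, its energy fraction $\zeta$ has the distributions
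\begin{equation}
g_1(\zeta)=\tfrac43\,(1-\zeta^3)\,,\qquad g_2(\zeta)=2-6\zeta^2+4\zeta^3\,.
\end{equation}
For any polarization the distribution is at most $g=\max(g_1,g_2)$. Averaged oscillation probabilities are the same for neutrinos and antineutrinos, so eqs.~(\ref{eq:n}) and (\ref{eq:D}) give
\begin{align}
\phi_{\overline{\nu}_e}(E)&\le P_{\mu e}\int_0^1\frac{{\rm d}\zeta}{\zeta}\,g(\zeta)\,D(E/\zeta)\notag\\
&\le\frac{1-r^\gamma}{(1-r)^\gamma(\gamma-1)}\left(\frac{E_c}{E}\right)^2\Phi(E)\int_0^1{\rm d}\zeta\,\zeta^{\gamma+1}g(\zeta)\,.
\end{align}
With $g_1$ in place of $g$, the last integral equals $4/[(\gamma+2)(\gamma+5)]$. The function $g_2$ exceeds $g_1$ only for $\zeta<0.43$, and by at most $2/3$. The relative correction is therefore below $0.43^{\gamma+2}(\gamma+5)/6<0.03$. Hence $\phi_{\overline{\nu}_e}\le1.03\,C(\gamma)\,(E_c/E)^2\,\Phi$, where
\begin{equation}
C(\gamma)=\frac{4\,(1-r^\gamma)}{(1-r)^\gamma(\gamma-1)(\gamma+2)(\gamma+5)}\,.
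\end{equation}
This function rises from $0.499$ at $\gamma=2.49$ to $0.522$ at $\gamma=3$, which proves eq.~(\ref{eq:damp}).

\begin{thebibliography}{99}

\bibitem{IC13} IceCube, M.~G. Aartsen et al., \emph{Evidence for High-Energy Extraterrestrial Neutrinos at the IceCube Detector}, Science {\bf 342} (2013) 1242856, arXiv:1311.5238.

\bibitem{Kashti} T.~Kashti and E.~Waxman, \emph{Flavoring astrophysical neutrinos: Flavor ratios depend on energy}, Phys. Rev. Lett. {\bf 95} (2005) 181101, arXiv:astro-ph/0507599.

\bibitem{Biehl} D.~Biehl, A.~Fedynitch, A.~Palladino, T.~J. Weiler and W.~Winter, \emph{Astrophysical Neutrino Production Diagnostics with the Glashow Resonance}, JCAP {\bf 01} (2017) 033, arXiv:1611.07983.

\bibitem{Glashow} S.~L. Glashow, \emph{Resonant Scattering of Antineutrinos}, Phys. Rev. {\bf 118} (1960) 316.

\bibitem{Anchordoqui} L.~A. Anchordoqui, H.~Goldberg, F.~Halzen and T.~J. Weiler, \emph{Neutrinos as a diagnostic of high energy astrophysical processes}, Phys. Lett. B {\bf 621} (2005) 18, arXiv:hep-ph/0410003.

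\bibitem{ICGR} IceCube, M.~G. Aartsen et al., \emph{Detection of a particle shower at the Glashow resonance with IceCube}, Nature {\bf 591} (2021) 220, arXiv:2110.15051.

\bibitem{Spiering} C.~Spiering, \emph{Neutrino Astronomy at High Energies -- An Experimental Review}, arXiv:2609.26436.

\bibitem{HLV} G.-y. Huang, M.~Lindner and N.~Volmer, \emph{Inferring astrophysical neutrino sources from the Glashow resonance}, JHEP {\bf 11} (2023) 164, arXiv:2303.13706.

\bibitem{LSV} Q.~Liu, N.~Song and A.~C. Vincent, \emph{Probing neutrino production in high-energy astrophysical neutrino sources with the Glashow Resonance}, arXiv:2304.06068.

\bibitem{Huang} G.-y. Huang, \emph{Discovery potential of the Glashow resonance in an air shower neutrino telescope}, arXiv:2307.12153.

\bibitem{DingLiu} T.~Ding and Q.~Liu, \emph{Probing Neutrino Flavor Composition with the Glashow Resonance at Tau Air-Shower Neutrino Telescopes}, arXiv:2607.26128.

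\bibitem{IC25} IceCube, R.~Abbasi et al., \emph{Evidence for a Spectral Break or Curvature in the Spectrum of Astrophysical Neutrinos from 5 TeV to 10 PeV}, arXiv:2507.22233.

\bibitem{GRW} C.~R. Genovese, K.~Roeder and L.~Wasserman, \emph{False discovery control with p-value weighting}, Biometrika {\bf 93} (2006) 509.

\bibitem{IWR} N.~Ignatiadis, R.~Wang and A.~Ramdas, \emph{E-values as unnormalized weights in multiple testing}, Biometrika {\bf 111} (2024) 417, arXiv:2204.12447.

\bibitem{CTW} A.~Connolly, R.~S. Thorne and D.~Waters, \emph{Calculation of High Energy Neutrino-Nucleon Cross Sections and Uncertainties Using the MSTW Parton Distribution Functions and Implications for Future Experiments}, Phys. Rev. D {\bf 83} (2011) 113009, arXiv:1102.0691.

\bibitem{Matthews} J.~Matthews, \emph{A Heitler model of extensive air showers}, Astropart. Phys. {\bf 22} (2005) 387.

\bibitem{HESE} IceCube, R.~Abbasi et al., \emph{The IceCube high-energy starting event sample: Description and flux characterization with 7.5 years of data}, Phys. Rev. D {\bf 104} (2021) 022002, arXiv:2011.03545.

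\bibitem{ZhouBeacom} B.~Zhou and J.~F. Beacom, \emph{W-boson and trident production in TeV--PeV neutrino observatories}, Phys. Rev. D {\bf 101} (2020) 036010, arXiv:1910.10720.

\bibitem{BT} M.~Bustamante and I.~Tamborra, \emph{Using high-energy neutrinos as cosmic magnetometers}, Phys. Rev. D {\bf 102} (2020) 123008, arXiv:2009.01306.

\bibitem{Lipari} P.~Lipari, M.~Lusignoli and D.~Meloni, \emph{Flavor Composition and Energy Spectrum of Astrophysical Neutrinos}, Phys. Rev. D {\bf 75} (2007) 123005, arXiv:0704.0718.

\end{thebibliography}

\end{document}
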